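\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{bem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dq}{\textrm{\textit{\dj}}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Fredholm Property of Non-Smooth Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under weaker assumptions, of a theorem of Abels and Pfeuffer on the Fredholm property of pseudodifferential operators with H\"older continuous symbols. The main ingredient is that bounded, uniformly convergent sequences of symbols yield norm convergent sequences of operators. This makes a calculus for non-smooth symbols unnecessary.
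\end{abstract}

{\bf AMS-Classification:} 35S05, 47A53, 47G30

\section{Introduction}

The Fredholm property reduces the solvability of a linear equation to finitely many conditions. For a pseudodifferential operator
\[
 a(x,D_x)u(x):=\int_{\Rn}e^{ix\cdot\xi}a(x,\xi)\hat u(\xi)\,\dq\xi,\qquad u\in\mathcal S(\Rn)^N,
\]
it depends on ellipticity and on the behaviour of the symbol as $|x|\to\infty$. The smooth theory concerns the H\"ormander class $S^m_{\rho,\delta}$ of all smooth $a:\Rn\times\Rn\to\C^{N\times N}$ with $|\p_\xi^\alpha\p_x^\beta a(x,\xi)|\le C_{\alpha,\beta}\jb{\xi}^{m-\rho|\alpha|+\delta|\beta|}$ for all $\alpha,\beta$. Fredholm criteria for slowly varying symbols of this kind are due to Grushin \cite{Grushin}, Kumano-go \cite{KumanoGo} and Schrohe \cite{Schrohe}.

Abels and Pfeuffer \cite{AP} obtained such a criterion for the non-smooth class $C^rS^m_{\rho,\delta}(M)$, where $r>0$, $r\notin\N$ and $M\in\N_0$. A matrix-valued function $a$ belongs to this class if the derivatives $\p_x^\beta\p_\xi^\alpha a$ with $|\beta|<r$, $|\alpha|\le M$ exist and are continuous, and if
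\[
 |a|^{(m)}_{r,M}:=\max_{|\alpha|\le M}\sup_{\xi\in\Rn}\jb{\xi}^{\rho|\alpha|-m}
 \Big(\|\p_\xi^\alpha a(\cdot,\xi)\|_\infty+\jb{\xi}^{-\delta r}\|\p_\xi^\alpha a(\cdot,\xi)\|_{C^r}\Big)<\infty .
\]
For $M=\infty$ one takes the intersection of these classes. The proof in \cite{AP} builds a calculus: it develops oscillatory integrals of non-smooth amplitudes, a symbol-smoothing with remainders in several new classes, and a reduction of non-smooth double symbols. It also relies on the boundedness and compactness theorems of Marschall \cite{Marschall87,Marschall95}. The criterion was generalized and applied to the index in \cite{AP2}. Yoshitomi \cite{Yoshitomi} refined it to symbols with $0<r<1$. We know the latter paper only from its abstract, so our comparison of methods refers to \cite{AP}.

Our argument avoids this calculus. All one needs to know about products is that $a(x,D_x)b(x,D_x)-(ab)(x,D_x)$ is compact, and compactness survives limits in the operator norm. The conditions on the parameters are open, so we can spend a little regularity on interpolation and turn uniform convergence of symbols into norm convergence of operators. Hence it suffices to treat smooth $a$ and $b$, for which the textbook composition formula is available.

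Passing to norm limits in order to get compact commutators is a classical device, cf.\ Cordes \cite{Cordes}. Approximation by operators with smooth symbols was used by Rabier \cite{Rabier} and in \cite{AP2} for spectral invariance, and by Grubb \cite{Grubb} for spectral asymptotics. In \cite{AP2} the Fredholm theorem is an input, and for $\delta>0$ the approximation is confined to a subclass of symbols. We mollify in both variables, at the scales $\jb{\xi}^{-\delta}$ and $\jb{\xi}^{\rho}$, which works for the whole class. This is a variant of the usual symbol-smoothing \cite[Section 1.3]{Taylor}, but no remainder has to be analysed.

The paper is organized as follows. Section \ref{sec:prelim} lists the standard facts we use. Subsection \ref{sub:bounded} contains Marschall's boundedness theorem, which is quoted in \cite{AP}. We include a proof, so that no result on non-smooth operators is assumed, but a reader who knows the theorem may skip it. The actual argument consists of Subsection \ref{sub:approx} and Section \ref{sec:Fredholm}, and it yields:

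\begin{thm}\label{thm:main}
Let $N\in\N$, $m\in\R$, $0\le\delta<\rho\le1$, $M\ge n+2$ and $1<p<\infty$, with $p=2$ if $\rho\ne1$. Let $r>0$, $r\notin\N$, and $s\in\R$ satisfy
\begin{equation}\label{eq:range}
 \kappa:=(1-\delta)r-(1-\rho)\frac n2>0\qquad\text{and}\qquad-\kappa<s<r .
\end{equation}
Assume that $a\in C^rS^m_{\rho,\delta}(M)$ has the following properties for some $R,C_0>0$:
\begin{itemize}
 \item[1)] $|\det a(x,\xi)|\ge C_0\jb{\xi}^{mN}$ whenever $|x|+|\xi|\ge R$.
 \item[2)] $a(x+y,\xi)-a(x,\xi)\to0$ as $|x|\to\infty$, for each fixed $y,\xi\in\Rn$.
\end{itemize}
Then $a(x,D_x):H^{m+s}_p(\Rn)^N\to H^s_p(\Rn)^N$ is a Fredholm operator.
\end{thm}

With $r=\tilde m+\tau$ this contains \cite[Theorem 1.1]{AP}. There one has $r>1$ and $M\ge n+2+n\max\{1/2,1/p\}$, the interval for $s$ is smaller, $a$ is slowly varying, and $\lim_{|x|\to\infty}a(x,\xi)$ exists. Each of the last two assumptions alone implies 2).

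Two corrections to the wording of the 2018 preprint of \cite{AP} are built in. The exponent in 1) is $mN$ rather than $m$, and the condition $\kappa>0$, which is automatic for $\rho=1$, has been added. Both appear in the later formulation \cite[Theorem 1.2]{AP2}. Remark \ref{bem:sharp} shows that the statement is false without either of them.

\section{Notations and Function Spaces}\label{sec:prelim}

We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $\dq\xi=(2\pi)^{-n}d\xi$. The \emph{spectrum} of a function is the support of its Fourier transform. We fix $\varphi_0\in C_c^\infty(\Rn)$ with $\varphi_0(\xi)=1$ for $|\xi|\le1$ and $\varphi_0(\xi)=0$ for $|\xi|\ge2$, and put $\varphi_j(\xi):=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$ for $j\in\N$ and $\varphi_{-1}:=0$. Thus $\sum_j\varphi_j=1$, and $\varphi_j$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. The facts in this section are standard, cf.\ \cite{BCD,Lunardi,Taylor,Triebel}.

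By $C^t$ we denote the H\"older space of order $t>0$. For $t\in\N$ it means the space of functions with bounded continuous derivatives up to order $t$. On $\Rn$ and on the closed unit ball we have
\begin{equation}\label{eq:interpol}
 \|f\|_{C^t}\le C\|f\|_\infty^{1-t/t'}\|f\|_{C^{t'}}^{t/t'}\qquad\text{for }0<t<t'.
\end{equation}
Moreover, on $\Rn$,
\begin{gather}
 \|fg\|_{C^r}\le C\big(\|f\|_\infty\|g\|_{C^r}+\|f\|_{C^r}\|g\|_\infty\big),\qquad
 \|G\circ f\|_{C^r}\le C'\big(1+\|f\|_{C^r}\big),\label{eq:product}\\
 \|\varphi_k(D_x)f\|_\infty\le C2^{-kr}\|f\|_{C^r}\qquad\text{for }k\in\N_0.\label{eq:dyadic}
\end{gather}
Here $G$ is any smooth function (in the real sense), and $C'$ depends on $G$ and on a bound for $\|f\|_\infty$.

The Bessel potential space $H^s_p$, $1<p<\infty$, is normed by $\|\jb{D_x}^su\|_p$. By Rellich's theorem, multiplication by a function in $C_c^\infty(\Rn)$ is compact from $H^{s'}_p$ to $H^s_p$ if $s'>s$.

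The following inequalities are needed only in Subsection \ref{sub:bounded}. Let $u_j:=(\varphi_{j-1}+\varphi_j+\varphi_{j+1})(D_x)u$, and let $v_j$ have spectrum in $\Gamma_j:=\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Then
\begin{equation}\label{eq:LP}
 \|(2^{js}u_j)_j\|_{L^p(\ell^2)}\le C\|u\|_{H^s_p},\qquad
 \Big\|\sum_jv_j\Big\|_{H^s_p}\le C\|(2^{js}v_j)_j\|_{L^p(\ell^2)} .
\end{equation}
If $v$ has spectrum in $\{|\xi|\le2^{j+4}\}$, then $\|v\|_{H^s_p}\le C2^{j\max\{s,0\}}\|v\|_p$. Finally, the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^p$ and on $L^p(\ell^2)$, see \cite{FS}.

\subsection{Products of Operators with Smooth Symbols}

From the smooth calculus we use only the composition theorem, see \cite[Chapter 2]{KumanoGo}.

\begin{thm}\label{thm:smooth}
Let $0\le\delta<\rho\le1$ and $a,b\in S^0_{\rho,\delta}$. Then $a(x,D_x)b(x,D_x)-(ab)(x,D_x)=c(x,D_x)$ on $\mathcal S(\Rn)^N$, where $c\in S^{\delta-\rho}_{\rho,\delta}$ is given by the oscillatory integral
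\[
 c(x,\xi)=\textup{Os-}\!\!\iint e^{-iy\cdot\eta}a(x,\xi+\eta)\big[b(x+y,\xi)-b(x,\xi)\big]\,dy\,\dq\eta .
\]
\end{thm}

We integrate by parts, first with $\jb{\eta}^{-2n}(1-\Delta_y)^n$ and then with $\jb{y}^{-2n}(1-\Delta_\eta)^n$. Since $(1-\Delta_\eta)^n[\jb{\eta}^{-2n}a(x,\xi+\eta)]$ is bounded by $C\jb{\eta}^{-2n}$, this gives
\begin{equation}\label{eq:remainder}
 |c(x,\xi)|\le C\int_{\Rn}\jb{y}^{-2n}\,\big|(1-\Delta_y)^n\big[b(x+y,\xi)-b(x,\xi)\big]\big|\,dy .
\end{equation}

\section{Non-Smooth Pseudodifferential Operators and their Properties}\label{sec:PDO}

From now on $\rho,\delta,p,r,s$ are as in Theorem \ref{thm:main}. We abbreviate $H^s_p:=H^s_p(\Rn)^N$ and $|a|_{r,M}:=|a|^{(0)}_{r,M}$, and we work in the normed space
\[
 \A:=C^rS^0_{\rho,\delta}(n+2).
\]
It contains $S^0_{\rho,\delta}$ by \eqref{eq:interpol}. The Leibniz rule, the chain rule and \eqref{eq:product} show that
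\begin{equation}\label{eq:algebra}
 |ab|_{r,n+2}\le C|a|_{r,n+2}|b|_{r,n+2}\qquad\text{and}\qquad G\circ a\in\A
\end{equation}
for all $a,b\in\A$ and all smooth $G:\C^{N\times N}\to\C^{N\times N}$.

\subsection{Boundedness}\label{sub:bounded}

The next result is a special case of \cite[Theorems 2.7 and 4.2]{Marschall87}. Its proof follows the usual paradifferential pattern.

\begin{thm}\label{thm:bounded}
If \eqref{eq:range} holds, then $\|a(x,D_x)\|_{\mathscr L(H^s_p)}\le C|a|_{r,n+1}$ for all $a\in C^rS^0_{\rho,\delta}(n+1)$.
\end{thm}

It is enough to consider $N=1$ and functions $u$ with $\hat u\in C_c^\infty(\Rn)$. Note that the spectrum of $c(x,D_x)u$ lies in $E+F$ if $E,F$ are compact, all $c(x,\cdot)$ are supported in $E$, and all $c(\cdot,\xi)$ have spectrum in $F$.

\begin{lemma}\label{lemma:block}
Let $1\le\lambda\le\mu$, and let $c$ be a symbol with $|\p_\xi^\alpha c|\le\lambda^{-|\alpha|}$ for $|\alpha|\le n+1$.
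\begin{itemize}
 \item[i)] If all $c(x,\cdot)$ are supported in one ball of radius $2n\lambda$, then $|c(x,D_x)u|\le C\mathcal Mu$.
 \item[ii)] If all $c(x,\cdot)$ are supported in $\{|\xi|\le\mu\}$, or if all $c(\cdot,\xi)$ have spectrum in this ball, then $\|c(x,D_x)u\|_2\le C(\mu/\lambda)^{n/2}\|u\|_2$.
\end{itemize}
Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
In case i), integration by parts gives $|\int e^{iy\cdot\xi}c(x,\xi)\,\dq\xi|\le C\lambda^n\jb{\lambda y}^{-n-1}$, and the claim follows.

For ii) choose a real $\chi\in C_c^\infty((-1,1)^n)$ with $\sum_{\nu\in\Z^n}\chi(\cdot-\nu)^2=1$, and put $\chi_\nu(\xi):=\chi(\xi/\lambda-\nu)$. Then $c(x,D_x)u=\sum_\nu w_\nu$ with $w_\nu:=(c\chi_\nu)(x,D_x)\chi_\nu(D_x)u$, and $\|w_\nu\|_2\le C\|\chi_\nu(D_x)u\|_2$ by i). Under either assumption, each point lies in the spectrum of at most $C(\mu/\lambda)^n$ of the $w_\nu$. Hence Plancherel's theorem yields
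\[
 \|c(x,D_x)u\|_2^2\le C(\mu/\lambda)^n\sum_\nu\|w_\nu\|_2^2\le C(\mu/\lambda)^n\|u\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $|a|_{r,n+1}=1$. For $j,k\in\N_0$ set
\[
 a_{jk}(\cdot,\xi):=\varphi_j(\xi)\,\varphi_k(D_x)a(\cdot,\xi),\qquad a_j:=\sum_{0\le k\le\rho j-3}a_{jk},
\]
so that $a=\sum_ja_j+\sum_j\sum_{k>\rho j-3}a_{jk}$. The operators with symbols $a_j$ and $a_{jk}$ take the same value on $u$ as on $u_j$. We apply Lemma \ref{lemma:block} with $\lambda=2^{j\rho}$.

The operators $\sum_{k\le l}\varphi_k(D_x)=\varphi_0(2^{-l}D_x)$ are uniformly bounded on $L^\infty$, so $|\p_\xi^\alpha a_j|\le C\lambda^{-|\alpha|}$. Moreover $a_j(\cdot,\xi)$ has spectrum in the ball of radius $\lambda/4$. Hence $v_j:=a_j(x,D_x)u$ has spectrum in $\Gamma_j$. The lemma gives $|v_j|\le C\mathcal Mu_j$ if $\rho=1$, and $\|v_j\|_2\le C\|u_j\|_2$ if $p=2$. In both cases \eqref{eq:LP} implies $\|\sum_jv_j\|_{H^s_p}\le C\|u\|_{H^s_p}$.

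Now let $k>\rho j-3$. By \eqref{eq:dyadic} we have $|\p_\xi^\alpha a_{jk}|\le C2^{(j\delta-k)r}\lambda^{-|\alpha|}$. Part i) of the lemma if $\rho=1$, and part ii) with $\mu=2^{\min\{j,k\}+3}$ otherwise, give
\[
 \|a_{jk}(x,D_x)u\|_p\le C2^{e(j,k)-js}\|u\|_{H^s_p},\qquad
 e(j,k):=(j\delta-k)r+\big(\min\{j,k\}-\rho j\big)\frac n2 .
\]
For $k\le j$ the exponent $e(j,k)$ is affine in $k$, with the values $-j(\rho-\delta)r$ at $k=\rho j$ and $-j\kappa$ at $k=j$. For $k\ge j$ it equals $-j\kappa-(k-j)r$. The spectrum of $a_{jk}(x,D_x)u$ lies in $\Gamma_j$ if $k\le j-3$, in $\{|\xi|\le2^{j+4}\}$ if $|k-j|\le2$, and in $\Gamma_k$ if $k\ge j+3$. Therefore
\[
 \|a_{jk}(x,D_x)\|_{\mathscr L(H^s_p)}\le C
 \begin{cases}
  2^{-j\min\{\kappa,(\rho-\delta)r\}}&\text{if }\rho j-3<k\le j-3,\\
  2^{-j\min\{\kappa,\kappa+s\}}&\text{if }|k-j|\le2,\\
  2^{-j\kappa-(k-j)(r-s)}&\text{if }k\ge j+3.
 \end{cases}
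\]
By \eqref{eq:range} these bounds are summable over $j$ and $k$.
\end{proof}

\subsection{Approximation of Symbols}\label{sub:approx}

We say that $a_k\to a$ \emph{boundedly} if $a_k,a\in\A$, the sequence $(a_k)$ is bounded in $\A$, and $a_k\to a$ uniformly on $\Rn\times\Rn$. By \eqref{eq:algebra} this kind of convergence is preserved under products. The whole proof rests on the following observation.

\begin{lemma}\label{lemma:convergence}
If $a_k\to a$ boundedly, then $a_k(x,D_x)\to a(x,D_x)$ in the norm of $\mathscr L(H^s_p)$.
\end{lemma}

\begin{proof}
Put $c_k:=a_k-a$. For fixed $x,\xi$, the function $\zeta\mapsto c_k(x,\xi+\frac12\jb{\xi}^\rho\zeta)$ on the unit ball is bounded in $C^{n+2}$, uniformly in $k,x,\xi$, because $\jb{\xi+\frac12\jb{\xi}^\rho\zeta}\ge\frac12\jb{\xi}$. Hence \eqref{eq:interpol} gives
\[
 \jb{\xi}^{\rho|\alpha|}\|\p_\xi^\alpha c_k(\cdot,\xi)\|_\infty\le C\|c_k\|_\infty^{1/(n+2)}\qquad\text{for }|\alpha|\le n+1 .
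\]
Choose a non-integer $t<r$ such that \eqref{eq:range} still holds with $t$ in place of $r$. Applying \eqref{eq:interpol} in the variable $x$, we get
\[
 \jb{\xi}^{\rho|\alpha|-\delta t}\|\p_\xi^\alpha c_k(\cdot,\xi)\|_{C^t}
 \le C\big(\jb{\xi}^{\rho|\alpha|}\|\p_\xi^\alpha c_k(\cdot,\xi)\|_\infty\big)^{1-t/r}\,|c_k|_{r,n+2}^{t/r}.
\]
Thus $|c_k|_{t,n+1}\to0$, and Theorem \ref{thm:bounded} with $t$ in place of $r$ yields the claim.
\end{proof}

We apply this lemma to two approximations, cutting off and mollifying. The first one recovers the case of Marschall's compactness theorem \cite{Marschall95} that we need.

\begin{lemma}\label{lemma:compact}
If $a\in\A$ and $a(x,\xi)\to0$ as $|x|+|\xi|\to\infty$, then $a(x,D_x)$ is compact on $H^s_p$.
\end{lemma}

\begin{proof}
The symbols $a_k(x,\xi):=\varphi_0(x/k)a(x,\xi)\varphi_0(\xi/k)$ converge boundedly to $a$, so it suffices to show that each $a_k(x,D_x)$ is compact. Let $s<s'<r$. Then $a_k(x,D_x)$ is the composition
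\[
 H^s_p\xrightarrow{\ \varphi_0(D_x/k)\ }H^{s'}_p\xrightarrow{\ a(x,D_x)\ }H^{s'}_p\xrightarrow{\ \varphi_0(x/k)\ }H^s_p
\]
of bounded operators, and the last one is compact.
\end{proof}

\begin{lemma}\label{lemma:mollify}
For every $a\in\A$ there are $a_\e\in S^0_{\rho,\delta}$ with $a_\e\to a$ boundedly as $\e\to0$. If $a$ has property 2) of Theorem \ref{thm:main}, then in addition
\begin{equation}\label{eq:decay}
 \p_x^\beta a_\e(x,\xi)\xrightarrow{|x|\to\infty}0\qquad\text{for all }\xi\in\Rn\text{ and }\beta\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega\in C_c^\infty(\R^{2n})$ be supported in the unit ball with $\int\omega=1$. For $0<\e\le1/4$ define
\[
 a_\e(x,\xi):=\sum_{j=0}^\infty\varphi_j(\xi)\iint a\big(x-\e2^{-j\delta}y,\;\xi-\e2^{j\rho}\eta\big)\,\omega(y,\eta)\,dy\,d\eta .
\]
For each $\xi$ at most three terms contribute. In these, $\jb{\xi}$ and $\jb{\xi-\e2^{j\rho}\eta}$ are comparable to $2^j$, and $|\p^\alpha\varphi_j|\le C_\alpha2^{-j|\alpha|}$. Since translations preserve H\"older norms, differentiating $a$ under the integral shows that $(a_\e)$ is bounded in $\A$.

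The $j$-th integral is the convolution of $a$ with a rescaled copy of $\omega$. If we differentiate this kernel instead, each $x$-derivative costs a factor $2^{j\delta}/\e$ and each $\xi$-derivative a factor $2^{-j\rho}/\e$. Hence $a_\e\in S^0_{\rho,\delta}$.

Let $0<t<\min\{r,1\}$. We have $\|a(\cdot,\xi)\|_{C^t}\le C\jb{\xi}^{\delta t}$ by \eqref{eq:interpol}, and $|\nabla_\xi a|\le C\jb{\xi}^{-\rho}$. So the value of $a$ in the integrand differs from $a(x,\xi)$ by at most $C\e^t$, and $a_\e\to a$ uniformly.

Finally fix $\e$, $\xi$ and $\beta\neq0$. Then $\p_x^\beta a_\e(x,\xi)=\iint a(x-h,\zeta)\,\p_h^\beta K(h,\zeta)\,dh\,d\zeta$ for some $K\in C_c^\infty(\R^{2n})$ independent of $x$. As $\int\p_h^\beta K\,dh=0$, we may replace $a(x-h,\zeta)$ by $a(x-h,\zeta)-a(x,\zeta)$. Now \eqref{eq:decay} follows from 2) by dominated convergence.
\end{proof}

\section{The Fredholm Property}\label{sec:Fredholm}

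We can now show that operators multiply like their symbols, up to compact errors.

\begin{thm}\label{thm:product}
Let $a,b\in\A$, and let $b$ have property 2) of Theorem \ref{thm:main}. Then
\[
 a(x,D_x)b(x,D_x)-(ab)(x,D_x):H^s_p\to H^s_p\qquad\text{is compact.}
\]
\end{thm}

\begin{proof}
Take $a_\e,b_\e$ from Lemma \ref{lemma:mollify}. Then $a_\e\to a$, $b_\e\to b$ and $a_\e b_\e\to ab$ boundedly. By Lemma \ref{lemma:convergence} the operator in question is the norm limit of
\[
 a_\e(x,D_x)b_\e(x,D_x)-(a_\e b_\e)(x,D_x)=c_\e(x,D_x),
\]
where $c_\e\in S^{\delta-\rho}_{\rho,\delta}\subseteq\A$ is given by Theorem \ref{thm:smooth}. So it suffices to prove that $c_\e(x,D_x)$ is compact for each fixed $\e$.

Fix $\xi$ and consider \eqref{eq:remainder} for $a_\e,b_\e$. The function $(1-\Delta_y)^n[b_\e(x+y,\xi)-b_\e(x,\xi)]$ is bounded in $(x,y)$. By \eqref{eq:decay} and the mean value theorem it tends to $0$ as $|x|\to\infty$ for each $y$. Hence $c_\e(x,\xi)\to0$ as $|x|\to\infty$. This convergence is locally uniform in $\xi$, because $\nabla_\xi c_\e$ is bounded. Together with $|c_\e(x,\xi)|\le C_\e\jb{\xi}^{\delta-\rho}$ it gives $c_\e(x,\xi)\to0$ as $|x|+|\xi|\to\infty$, and Lemma \ref{lemma:compact} applies.
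\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\jb{D_x}^m:H^{m+s}_p\to H^s_p$ is an isomorphism, we may replace $a$ by $a\jb{\xi}^{-m}$ and assume $m=0$. Then $a\in\A$.

Choose a smooth $G:\C^{N\times N}\to\C^{N\times N}$ with $G(A)=A^{-1}$ whenever $|\det A|\ge C_0$, and put $b:=G\circ a$. Then $b\in\A$ by \eqref{eq:algebra}, and $b$ inherits property 2) because $G$ is Lipschitz continuous on bounded sets. By 1), the symbols $ab-I,\,ba-I\in\A$ have compact support. Theorem \ref{thm:product} and Lemma \ref{lemma:compact} therefore show that
\[
 a(x,D_x)b(x,D_x)-I\qquad\text{and}\qquad b(x,D_x)a(x,D_x)-I
\]
are compact on $H^s_p$. Hence $a(x,D_x)$ is a Fredholm operator.
\end{proof}

We close by justifying the two corrections mentioned in the introduction. This is not part of the proof.

\begin{bem}\label{bem:sharp}
i) The symbol $a=\operatorname{diag}(\jb{\xi},1)$ of order $m=1$ satisfies $|\det a|\jb{\xi}^{-m}=1$. But the range of $a(x,D_x):H^{s+1}_p(\Rn)^2\to H^s_p(\Rn)^2$ is not closed. So the exponent $mN$ in 1) cannot be replaced by $m$. The two conditions agree if $N=1$ or $m=0$, and for $N>1$, $m<0$ no symbol satisfies the one with exponent $m$.

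ii) Suppose that $\kappa\le0$, so that $\rho<1$ and $p=2$. The preprint of \cite{AP} admits such parameters, e.g.\ $n=8$, $\rho=1/2$, $\delta=0$, $r=3/2$, $s=1$. We construct a counterexample with $N=1$ and $m=0$.

For large $j$ let $\lambda:=2^{j\rho}$, $l:=\lfloor2^{j(1-\rho)}/(8n)\rfloor$ and $\xi_\nu:=2^je_1+\lambda\nu$ for $\nu\in\{0,\dots,l-1\}^n$. Tensor products of Rudin--Shapiro polynomials \cite{Rudin} provide signs $\sigma_\nu=\pm1$ such that $P_j(x):=\sum_\nu\sigma_\nu e^{ix\cdot\xi_\nu}$ satisfies $|P_j|\le Cl^{n/2}$. Put
\[
 c_j(x,\xi):=l^{-n}\varphi_0(x)P_j(x)\sum_\nu\sigma_\nu e^{-ix\cdot\xi_\nu}\varphi_0\big(8(\xi-\xi_\nu)/\lambda\big),\qquad a:=1-\sum_{j\ge j_0}c_j,
\]
with $j_0$ large. The cut-offs in $\xi$ have disjoint supports in $\{\frac342^j\le|\xi|\le\frac542^j\}$. Bernstein's inequality and $\kappa\le0$ give
\[
 |\p_x^\beta\p_\xi^\alpha c_j|\le C_{\alpha,\beta}\,l^{-n/2}2^{j|\beta|-j\rho|\alpha|}
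 \le C'_{\alpha,\beta}\,2^{-j(1-\delta)r}2^{j|\beta|-j\rho|\alpha|}.
\]
Thus $a\in C^rS^0_{\rho,\delta}(\infty)$. Moreover $a=1$ for $|x|\ge2$, and $a\to1$ uniformly as $|\xi|\to\infty$. So $a$ is slowly varying, has a limit as $|x|\to\infty$, and satisfies 1).

Now let $0\ne f\in\mathcal S(\Rn)$ have spectrum in $\{|\xi|\le1/8\}$, and set $f_j(x):=P_j(x)f(\lambda x)$. These functions have disjoint spectra, and $\|f_j\|_{H^s_2}\ge C^{-1}2^{js}\lambda^{-n/2}$. By construction $a(x,D_x)f_j=(1-\varphi_0)f_j$. Since $f$ decays rapidly and $\rho>0$, the $H^s_2$-norm of this function decays faster than any power of $2^{-j}$. Hence $a(x,D_x)$ maps an orthonormal sequence to a null sequence, and it does not extend to a Fredholm operator on any $H^s_2(\Rn)$.
\end{bem}

\end{document}
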